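\documentclass[leqno,11pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}

\begin{document}
\title{An optimal Liouville theorem and universal bounds for the heat equation with Hartree nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study nonnegative solutions of
$$
u_t-\Delta u=(|x|^{-\beta}\ast u^2)u\quad\mbox{ in }\R^N\times(t_-,t_+),\qquad N\geq1,\ 0<\beta<N,
$$
whose convolution term is bounded on compact time intervals. We prove that a nontrivial solution defined for all real times exists if and only if $\beta\geq4$. For $\beta<4$ we obtain the universal estimate
$$
u^{\frac4{N+2-\beta}}+|x|^{-\beta}\ast u^2\leq C(N,\beta)\Big(\frac1{t-t_-}+\frac1{t_+-t}\Big).
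$$
Hence every blow-up is of type I, and every global solution decays at least at the self-similar rate. The proof combines a coercivity estimate for the stationary operator with a weighted energy adapted to the long range part of the convolution. No symmetry, finite energy or monotonicity formula is used.
\end{abstract}

\noindent{\bf Keywords:} Hartree nonlinearity; parabolic Liouville theorem; universal bounds; blow-up rate.

\medskip
\noindent{\bf 2020 AMS MSC:} 35K58, 35B53, 35B44, 35B45, 35R09

\section{Introduction and the main results}

This paper concerns the nonlocal parabolic equation
\begin{equation}\label{main}
u_t-\Delta u=(K\ast u^2)u\quad\mbox{ in }\R^N\times I,\ N\geq1,
\end{equation}
and its perturbation
\begin{equation}\label{mainb}
u_t-\Delta u=(K\ast u^2)u+b(x,t)u\quad\mbox{ in }\R^N\times I.
\end{equation}
Here $I=(t_-,t_+)$ with $-\infty\leq t_-<t_+\leq\infty$, the function $b$ is bounded and measurable, and
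$$
K(x)=|x|^{-\beta},\quad 0<\beta<N,\qquad (K\ast u^2)(x,t)=\int_{\R^N}K(x-y)u^2(y,t)\,dy.
$$
Equation \eqref{main} is the gradient flow of the Hartree energy. It is invariant under
\begin{equation}\label{scaling}
u^\lambda(x,t)=\lambda^au(\lambda x,\lambda^2t),\qquad a=\frac{N+2-\beta}2 .
\end{equation}
For $N=3$, $\beta=1$ and $b=-1$, the stationary version of \eqref{mainb} is the Choquard--Pekar equation; see \cite{MS}.

We work in the class $\mathcal S(I)$ of functions $u$ such that
\begin{enumerate}
\item[(i)] $u\in C^{2,1}(\R^N\times I)$ and $u\geq0$;
\item[(ii)] $K\ast u^2$ is bounded on $\R^N\times J$ for every compact interval $J\subset I$.
\end{enumerate}
Condition (ii) holds, for instance, if $u\in L^\infty_{loc}(I;L^2\cap L^\infty(\R^N))$. Nothing is assumed as $t\to t_\pm$, and the energy of $u$ may be infinite.

For the local equation
\begin{equation}\label{local}
u_t-\Delta u=u^q,
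\end{equation}
Fujita \cite{Fuj} showed that no positive solution is global in time if $1<q<1+2/N$. Above $1+2/N$ global solutions exist, and the basic nonexistence question concerns \emph{entire} solutions, that is, solutions defined for all $t\in\R$. Gidas and Spruck \cite{GS} excluded positive stationary solutions for $1<q<(N+2)/(N-2)_+$. After partial results of Bidaut-V\'eron \cite{BV} and others, Quittner \cite{Q} excluded positive entire solutions in the same range. By the work of Pol\'a\v cik, Quittner and Souplet \cite{PQS}, this Liouville theorem yields universal blow-up and decay estimates. Quittner's proof relies on the similarity variables and the monotone weighted energy of Giga and Kohn \cite{GK}. Recently, Liouville theorems were also proved for the H\'enon parabolic equation \cite{GWY} and for the fully fractional heat equation \cite{GOX}. In all these problems the nonlinearity is local.

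Fujita type results with a convolution term were initiated by Filippucci and Ghergu \cite{FG}, who were motivated by the Hartree equation. They considered quasilinear inequalities modelled on
\begin{equation}\label{pq}
u_t-\Delta u\geq(K\ast u^p)u^q ,
\end{equation}
and for \eqref{pq} they ruled out global solutions when $2<p+q\leq2+2(1-\beta)/(N+\beta)$. Fino and Torebek \cite{FT} enlarged this range to $2<p+q<2+(2-\beta)/N$ for the corresponding equation, and constructed small global solutions for larger exponents. For the Hartree nonlinearity itself, $p=2$ and $q=1$, these nonexistence results apply only if $N=1$. A priori estimates by energy methods for problems of Choquard type can be found in \cite{Q2}, and in \cite{ZGRY} for the critical problem in bounded domains. Stationary solutions of \eqref{main} are excluded for $\beta<4$ by the results of Le \cite{Le} and of Dai, Liu and Qin \cite{DLQ}. To our knowledge, neither an optimal parabolic Liouville theorem nor a universal blow-up rate was known for \eqref{main}.

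Our main result is the following. We use the convention $1/\infty=0$.

\begin{theorem}\label{th1}
Assume $0<\beta<\min\{N,4\}$. There exists $C=C(N,\beta)$ such that every solution $u\in\mathcal S(I)$ of \eqref{mainb} satisfies
\begin{equation}\label{univ}
u^{2/a}+K\ast u^2\leq C\Big(\frac1{t-t_-}+\frac1{t_+-t}+\|b\|_\infty\Big)\quad\mbox{ in }\R^N\times I.
\end{equation}
In particular, the only solution of \eqref{main} in $\mathcal S(\R)$ is $u\equiv0$.
\end{theorem}

For $N\leq4$ this covers all $\beta\in(0,N)$.

The methods used for \eqref{local} meet two obstacles here. First, the Gaussian weight of Giga and Kohn destroys the symmetry of the convolution, so their computation does not give a monotone energy. Second, $K\ast u^2$ may be large at a point because of mass lying far away. This mass disappears under rescaling, and leaves an unknown term $c(t)u$ in the limit equation. For the same reason, a localized energy receives contributions from arbitrarily large distances.

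The proof has two main steps. The first is a linear lower bound for the $L^2$ norm of $\Delta u+(K\ast u^2)u$ in terms of the norms of its two summands (Lemma \ref{l3}). The idea of bounding the dissipation from below through an elliptic Liouville theorem and compactness, and of combining this with a local energy inequality, appears in \cite{GOX} for a local nonlinearity. Our compactness argument uses the doubling method of \cite{PQS}. The second step, which is the heart of the paper, shows that distant mass cannot generate a large potential (Lemma \ref{l6}). There we put the amplification caused by the far field into the weight of the energy. The radius that separates near from far is chosen by a pigeonhole argument, and the positive definiteness of $K$ controls the amplification for at least half of the mass.

Theorem \ref{th1} has the following consequences.

\begin{corollary}\label{c1}
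Assume $0<\beta<\min\{N,4\}$ and let $u\in\mathcal S((0,T))$ solve \eqref{main}.
\begin{enumerate}
\item[\rm(a)] If $T<\infty$ and $\|(K\ast u^2)(t)\|_\infty$ is unbounded as $t\to T$, then for $T/2\leq t<T$
$$
\frac1{2(T-t)}\leq\|(K\ast u^2)(t)\|_\infty\leq\frac C{T-t},\qquad\|u(t)\|_\infty\leq C(T-t)^{-\frac{N+2-\beta}4}.
$$
\item[\rm(b)] If $T=\infty$, then for all $t>0$
$$
\|(K\ast u^2)(t)\|_\infty\leq\frac Ct,\qquad\|u(t)\|_\infty\leq Ct^{-\frac{N+2-\beta}4}.
$$
\end{enumerate}
The constant $C$ depends only on $N$ and $\beta$.
\end{corollary}

A nontrivial global solution lies above a solution of the heat equation, so it cannot decay faster than $t^{-N/2}$. Thus (b) contains the Fujita type nonexistence result for $N+\beta<2$, and replaces it by a decay estimate in the rest of the range. Theorem \ref{th1} with $b=-1$ also gives $u\leq C(1+1/t)^{a/2}$ for every global solution of the Choquard--Pekar flow.

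The result extends to two-sided inequalities, which have no gradient structure.

\begin{corollary}\label{c2}
Assume $0<\beta<\min\{N,4\}$. There exists $\varepsilon_0=\varepsilon_0(N,\beta)>0$ such that \eqref{univ}, with $b=0$, holds for all $u\in\mathcal S(I)$ satisfying
$$
(1-\varepsilon_0)(K\ast u^2)u\leq u_t-\Delta u\leq(1+\varepsilon_0)(K\ast u^2)u\quad\mbox{ in }\R^N\times I.
$$
\end{corollary}

Our second theorem states that the condition $\beta<4$ is optimal.

\begin{theorem}\label{th2}
Assume $0<\beta<N$. Equation \eqref{main} has a nontrivial solution in $\mathcal S(\R)$ if and only if $\beta\geq4$. In that case it has a bounded positive stationary solution.
\end{theorem}

For $\beta=4$, multiples of $(1+|x|^2)^{-(N-2)/2}$ give the well known explicit example; see \cite{DLQ}. By scaling, \eqref{univ} fails on every interval $I$ when $\beta\geq4$.

The proof of Lemma \ref{l6} uses that the equation is linear in $u$ once the potential is given. We do not treat the nonlinearities $(K\ast u^p)u^{p-1}$ with $p\neq2$, or quasilinear operators.

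\section{Proof of Theorem \ref{th1}}

In this section $0<\beta<\min\{N,4\}$. The constants $c,C>0$ depend only on $N$ and $\beta$, and any further dependence is shown by a subscript. Integrals without a domain are taken over $\R^N$ with respect to $x$.

We first split the kernel. For $s>0$ write $K=k_s+\phi_s$, where
$$
\phi_s(z)=\frac1{\Gamma(\beta)}\int_0^{1/s}\lambda^{\beta-1}e^{-\lambda|z|}d\lambda,\qquad
k_s(z)=\frac{K(z)}{\Gamma(\beta)}\int_{|z|/s}^\infty\lambda^{\beta-1}e^{-\lambda}d\lambda .
$$
The quotient $k_s/K$ is comparable with $(1+|z|/s)^{\beta-1}e^{-|z|/s}$, and
\begin{equation}\label{ker}
\begin{gathered}
c(s+|z|)^{-\beta}\leq\phi_s(z)\leq C(s+|z|)^{-\beta},\\
|\nabla\phi_s|\leq\frac{\phi_s}s,\qquad|\nabla k_s|\leq C\Big(\frac1{|z|}+\frac1s\Big)k_s .
\end{gathered}
\end{equation}
With $j_s(z)=s^{-1}|z|e^{|z|/(2s)}k_s(z)$ we also have
\begin{equation}\label{sum}
e^{|z|/(2s)}k_s\leq CK,\qquad j_s\leq CK,\qquad\sum_{i\in\mathbb Z}j_{2^i}\leq CK.
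\end{equation}
Define the full, near and far potentials and the near stationary operator by
$$
V=K\ast u^2,\qquad W_s=k_s\ast u^2,\qquad F_s=\phi_s\ast u^2,\qquad g_s=\Delta u+W_su.
$$
Then $V=W_s+F_s$, and
\begin{equation}\label{F}
|\nabla F_s|\leq F_s/s,\qquad F_r\leq F_s\leq C(r/s)^\beta F_r\quad\mbox{ for }s\leq r.
\end{equation}
Under \eqref{scaling} the radius $s$ becomes $s/\lambda$. The potentials and $b$ are multiplied by $\lambda^2$, and $g_s$ is multiplied by $\lambda^{a+2}$.

Let $\chi$ be the multiple of $(1-|x|^2)_+^3$ with integral one, and let $\chi_\ell=\ell^{-N}\chi(\cdot/\ell)$. A direct computation gives $\mu=\mu(N)\geq1$ such that
\begin{equation}\label{chi}
\Delta\chi_\ell\geq-\mu\ell^{-2}\chi_\ell .
\end{equation}

The first three lemmas do not involve time. In them, $u\in C^2(\R^N)$ is any nonnegative function for which $K\ast u^2$ is locally bounded. Since $\beta<\min\{N,4\}$, we can fix $\kappa\in(2,\infty)$ with
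$$
\frac12-\frac2N<\frac1\kappa<\frac12-\frac\beta{2N}.
$$
Then $H^2(B_1)$ is compactly embedded in $L^\kappa(B_1)$, and $K\in L^{\kappa/(\kappa-2)}_{loc}$. We shall use the interior $H^2$ estimate (see \cite[Theorem 9.11]{GT}), with the lower order term reduced to $L^1$ by interpolation: if $|P|\leq A\rho^{-2}$ in $B_\rho$, then
\begin{equation}\label{H2}
\sum_{i=0}^2\rho^{i-2}\|D^iu\|_{L^2(B_{\rho/2})}\leq C_A\Big(\|\Delta u+Pu\|_{L^2(B_\rho)}+\rho^{-2-\frac N2}\|u\|_{L^1(B_\rho)}\Big).
\end{equation}

\begin{lemma}\label{l1}
If $s\geq1$ and $\|u\|_{L^\kappa(B_3)}\leq A$, then
$$
\|u\|_{H^2(B_1)}+\|u\|_{L^2(B_1)}\sup_{B_1}W_s\leq C_A\big(\|g_s\|_{L^2(B_2)}+\|u\|_{L^1(B_2)}\big).
$$
\end{lemma}

\begin{proof}
On $B_2$ we have $k_s\ast(u^2{\bf1}_{B_3})\leq CA^2$ by H\"older's inequality. By \eqref{ker}, any two values on $B_2$ of the remaining part of $W_s$ are comparable. Hence, with $\tau=\inf_{B_2}W_s$,
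$$
\tau\leq W_s\leq C_A(1+\tau)\quad\mbox{ in }B_2.
$$
If $\tau\leq2\mu$, the lemma follows from \eqref{H2}. Otherwise let $\rho=(2\mu/\tau)^{1/2}<1$. For $x\in B_1$, inequality \eqref{chi} gives
$$
(\chi_\rho\ast g_s)(x)\geq(\tau-\mu\rho^{-2})(\chi_\rho\ast u)(x)=\mu\rho^{-2}(\chi_\rho\ast u)(x).
$$
Thus $\rho^{-2-N/2}\|u\|_{L^1(B_{\rho/2}(x))}\leq C\|g_s\|_{L^2(B_\rho(x))}$. Applying \eqref{H2} in $B_{\rho/2}(x)$, we get
$$
\|u\|_{H^2(B_{\rho/4}(x))}+\tau\|u\|_{L^2(B_{\rho/4}(x))}\leq C_A\|g_s\|_{L^2(B_\rho(x))}.
$$
We square this inequality and sum over a covering of $B_1$ with bounded overlap.
\end{proof}

We now use the elliptic Liouville theorem of Dai, Liu and Qin \cite[Corollary 1.5 of the arXiv version]{DLQ}; see also \cite{Le}. It states that if $N\geq3$, $0<\beta<N$, $0<p<\frac{2N-\beta}{N-2}$ and $0<q<\frac{N+2-\beta}{N-2}$, then the only nonnegative $C^2$ solution of $-\Delta v=(K\ast v^p)v^q$ in $\R^N$ is $v\equiv0$. For $p=2$ and $q=1$, both conditions reduce to $\beta<4$. For $N\leq2$ the conclusion is immediate, since nonnegative superharmonic functions are constant.

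\begin{lemma}\label{l2}
If $s\geq1$ and $\|g_s\|_{L^2(B_4)}\leq1$, then $\|u\|_{L^\kappa(B_3)}\leq C$.
\end{lemma}

\begin{proof}
Suppose that $u_n$ and $s_n$ satisfy the hypotheses, while $\|u_n\|_{L^\kappa(B_3)}\to\infty$. Put $\sigma=a-N/\kappa>0$. Let $\rho_n(x)$ be the largest $\rho\in(0,1]$ such that $\rho^\sigma\|u_n\|_{L^\kappa(B_\rho(x))}\leq1$. The function $\rho_n$ is positive and $1$-Lipschitz, and $\inf_{B_3}\rho_n\to0$.

Let $x_n$ minimize $\rho_n(x)/(4-|x|)$ over $B_4$, and set $\lambda_n=\rho_n(x_n)$ and $d_n=4-|x_n|$. Then $R_n=d_n/(2\lambda_n)\to\infty$, and $\rho_n\geq\lambda_n/2$ in $B_{d_n/2}(x_n)$. Consider
$$
v_n(y)=\lambda_n^au_n(x_n+\lambda_ny),\qquad\tilde s_n=s_n/\lambda_n\to\infty,\qquad W^n=k_{\tilde s_n}\ast v_n^2 .
$$
For large $n$ we have
$$
\begin{gathered}
\|v_n\|_{L^\kappa(B_1)}=1,\qquad\|v_n\|_{L^\kappa(B_{1/2}(y))}\leq2^\sigma\quad\mbox{ for }|y|<R_n,\\
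\|\Delta v_n+W^nv_n\|_{L^2(B_{R_n})}\leq\lambda_n^{3-\beta/2}\to0 .
\end{gathered}
$$
By Lemma \ref{l1} and its translates, $v_n$ is bounded in $H^2_{loc}$. Along a subsequence, $v_n\to v$ in $L^\kappa_{loc}$, with $\|v\|_{L^\kappa(B_1)}=1$. In particular $\|v_n\|_{L^2(B_1)}$ is bounded away from zero, so Lemma \ref{l1} also shows that $W^n(0)$ is bounded. We may assume that it converges.

For $R>1$ write $W^n=k_{\tilde s_n}\ast(v_n^2{\bf1}_{B_R})+T_{n,R}$. The first term converges locally uniformly to $K\ast(v^2{\bf1}_{B_R})$. The second satisfies $0\leq T_{n,R}(0)\leq W^n(0)$ and, by \eqref{ker},
$$
|\nabla T_{n,R}|\leq C(R^{-1}+\tilde s_n^{-1})T_{n,R}\quad\mbox{ in }B_{R/2}.
$$
Letting $n\to\infty$ and then $R\to\infty$, we find that $K\ast v^2$ is locally bounded, and that $W^n\to K\ast v^2+c_*$ locally uniformly for some constant $c_*\geq0$. Therefore
$$
-\Delta v=(K\ast v^2+c_*)v\quad\mbox{ in }\R^N.
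$$
Elliptic regularity gives $v\in C^1$. Then $K\ast v^2$ is locally Lipschitz, so $v\in C^2$, and $v>0$ by the maximum principle. Testing with $\chi_R$ and using \eqref{chi}, we get $c_*\leq\mu R^{-2}$ for all $R$. Thus $c_*=0$, which contradicts the elliptic Liouville theorem.
\end{proof}

The next lemma is the coercivity estimate. It requires no bound on $u$.

\begin{lemma}\label{l3}
Let $0<\ell\leq s$, and let $\omega>0$ be locally Lipschitz with $|\nabla\omega|\leq\omega/\ell$. Then
\begin{align}
\int\omega\big(|D^2u|^2+W_s^2u^2\big)&\leq C\int\omega\big(g_s^2+\ell^{-4}(\chi_\ell\ast u)^2\big),\label{co1}\\
\int\omega\big(|\nabla u|^2+W_su^2\big)&\leq C\int\omega\big(\ell^2g_s^2+\ell^{-2}(\chi_\ell\ast u)^2\big).\label{co2}
\end{align}
Moreover, $\int\omega(\chi_\ell\ast u)^2\leq C\int\omega u^2$.
\end{lemma}

\begin{proof}
Put $g=g_s$ and $H=|D^2u|^2+|\nabla u|^2+u^2+W_s^2u^2$. We claim that, for $s\geq1$,
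\begin{equation}\label{claim}
\int_{B_1}H\leq C\int_{B_6}g^2+C\Big(\int_{B_6}u\Big)^2 .
\end{equation}
If $\int_{B_4}g^2\leq1$, this follows from Lemmas \ref{l2} and \ref{l1}. Hence it suffices to prove
\begin{equation}\label{claim2}
\int_{B_1}H\leq C+C\int_{B_6}g^2 .
\end{equation}

Let $\gamma=6-\beta=2a+4-N$. Let $\rho(x)$ be the largest $\rho\in(0,1]$ such that $\rho^\gamma\int_{B_{4\rho}(x)}g^2\leq1$. This function is positive and $\frac14$-Lipschitz. Rescaling by $\rho(x)$ and applying Lemmas \ref{l2} and \ref{l1}, we get
$$
\int_{B_{\rho(x)}(x)}H\leq C\rho(x)^{-\gamma}.
$$
If $y\in B_1$ and $|x-y|<\rho(y)/2$, then $x\in B_2$, $y\in B_{\rho(x)}(x)$ and $\rho(x)\leq2\rho(y)$. By Fubini's theorem,
$$
\int_{B_1}H\leq C\int_{B_2}\rho(x)^{-N}\Big(\int_{B_{\rho(x)}(x)}H\Big)dx\leq C\int_{B_2}\rho(x)^{-N-\gamma}dx.
$$

We now select points $x_1,x_2,\dots\in\overline B_2$, and write $\rho_i=\rho(x_i)$. The point $x_i$ minimizes $\rho$ among those $x\in\overline B_2$ for which the open ball $B_{4\rho(x)}(x)$ is disjoint from all $B_{4\rho_k}(x_k)$ with $k<i$. The selection stops after finitely many steps. For every $x\in\overline B_2$ there is then an $i$ with $\rho_i\leq\rho(x)$ and $|x-x_i|<8\rho(x)$, so that $9\rho(x)\geq\rho_i+|x-x_i|$. Consequently
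$$
\int_{B_2}\rho^{-N-\gamma}\leq C\sum_i\int(\rho_i+|x-x_i|)^{-N-\gamma}dx\leq C\sum_i\rho_i^{-\gamma}.
$$
At most one $\rho_i$ equals $1$. For all the others, $\rho_i^{-\gamma}=\int_{B_{4\rho_i}(x_i)}g^2$, and these balls are disjoint subsets of $B_6$. This proves \eqref{claim2}, and hence \eqref{claim}.

For $\ell\leq s$, translating and rescaling \eqref{claim} gives
$$
\int_{B_{\ell/12}(x)}\Big(|D^2u|^2+\frac{|\nabla u|^2}{\ell^2}+\frac{u^2}{\ell^4}+W_s^2u^2\Big)\leq C\int_{B_{\ell/2}(x)}g^2+C\ell^{N-4}(\chi_\ell\ast u)^2(x).
$$
Multiply by $\ell^{-N}\omega(x)$ and integrate in $x$. Since $\omega$ varies by a bounded factor on balls of radius $\ell$, and $W_s\leq\ell^2W_s^2+\ell^{-2}$, we obtain \eqref{co1} and \eqref{co2}. The last assertion follows from Jensen's inequality.
\end{proof}

From now on $u\in\mathcal S(I)$ solves \eqref{mainb}, so that for every $s>0$
\begin{equation}\label{eqs}
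u_t=g_s+(F_s+b)u .
\end{equation}
Given $r>0$ and $x_0\in\R^N$, we use the weight $\phi=\phi_r(\cdot-x_0)$. It satisfies
\begin{equation}\label{phi}
|\nabla\phi|\leq\phi/r,\qquad\int\phi\,u^2(t)=F_r(x_0,t).
\end{equation}
On compact time intervals, $u$ solves a linear heat equation with bounded potential. Summing the interior $L^2$ estimates for this equation against $\phi$, we see that
\begin{equation}\label{fin}
\int_J\int\phi\big(u^2+u_t^2+|\nabla u|^2+|D^2u|^2\big)\,dt<\infty
\end{equation}
for every compact $J\subset I$. This justifies the computations below.

\begin{lemma}\label{l4}
Let $0<s\leq r/2$. Let $\psi\geq0$ be locally Lipschitz on $\R^N\times J$, with $(\psi+|\nabla\psi|+|\psi_t|)/\phi$ bounded. Define
$$
e=\frac12|\nabla u|^2-\frac14W_su^2,\qquad E(t)=\int\psi e,\qquad\mathcal C=k_s\ast(\psi u^2)-\psi W_s .
$$
Then $E$ is absolutely continuous on $J$, and
\begin{equation}\label{en}
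E'=\int\psi_te-\int\psi g_su_t-\int u_t\nabla\psi\cdot\nabla u-\frac12\int uu_t\,\mathcal C .
\end{equation}
If $|\nabla\psi|\leq\varepsilon\phi/s$ for some $\varepsilon>0$, then
\begin{equation}\label{comm}
|\mathcal C|\leq\varepsilon\phi\,(j_s\ast u^2)\leq C\varepsilon\phi V.
\end{equation}
\end{lemma}

\begin{proof}
If $|\nabla\psi|\leq\varepsilon\phi/s$, then \eqref{phi} gives $|\psi(x-z)-\psi(x)|\leq\varepsilon s^{-1}|z|e^{|z|/r}\phi(x)$. Since $r\geq2s$, this and \eqref{sum} prove \eqref{comm}. Next, by an integration by parts and the symmetry of $k_s$,
\begin{equation}\label{two}
\begin{aligned}
\frac d{dt}\int\psi|\nabla u|^2&=\int\psi_t|\nabla u|^2-2\int u_t(\psi\Delta u+\nabla\psi\cdot\nabla u),\\
\frac d{dt}\int\psi W_su^2&=\int\psi_tW_su^2+4\int\psi W_suu_t+2\int uu_t\,\mathcal C .
\end{aligned}
\end{equation}
All integrands are integrable on $\R^N\times J$ by \eqref{fin}, \eqref{comm} and the boundedness of $V$. Identity \eqref{en} follows.
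\end{proof}

The next lemma shows that a bound on the far potential alone controls the solution.

\begin{lemma}\label{l5}
Let $r\geq1$ and $[t_0-2,t_0+2]\subset I$. Assume that $|b|\leq1$ and $F_r\leq A$ on $\R^N\times[t_0-2,t_0+2]$. Then, uniformly in $r$ and $x_0$,
$$
\int_{t_0-1}^{t_0+1}\int\phi\big(u_t^2+|D^2u|^2+V^2u^2\big)\,dt+\sup_{|t-t_0|\leq1}\int\phi\big(|\nabla u|^2+Vu^2\big)\leq C_A .
$$
\end{lemma}

\begin{proof}
Take $\psi=\phi$ and $s=\varepsilon r$, where $\varepsilon\in(0,1/2)$ will depend only on $N$ and $\beta$. Put $G(t)=\int\phi g_s^2$. By \eqref{F} and \eqref{phi}, we have $F_s\leq C\varepsilon^{-\beta}A$ and $\int\phi u^2\leq A$. Thus \eqref{eqs} and Lemma \ref{l3} give
\begin{gather}
\int\phi u_t^2\leq2G+C_{\varepsilon,A},\qquad\int\phi\big(|D^2u|^2+V^2u^2\big)\leq CG+C_{\varepsilon,A},\label{a1}\\
\int\phi\big(|\nabla u|^2+W_su^2\big)\leq C\ell^2G+CA\ell^{-2}\quad\mbox{ for }0<\ell\leq\varepsilon,\label{a2}
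\end{gather}
where $C$ does not depend on $\varepsilon$. Using \eqref{eqs}, then \eqref{a2} with $\ell=\varepsilon$, and then \eqref{comm}, we estimate the terms in \eqref{en} as follows:
$$
\begin{aligned}
-\int\phi g_su_t&\leq-\frac12G+C_{\varepsilon,A},\\
\int|u_t||\nabla\phi||\nabla u|&\leq\frac1{16}\int\phi u_t^2+4\int\phi|\nabla u|^2\leq\Big(\frac18+C\varepsilon^2\Big)G+C_{\varepsilon,A},\\
\int u|u_t||\mathcal C|&\leq C\varepsilon\int\phi|u_t|Vu\leq C\varepsilon G+C_{\varepsilon,A}.
\end{aligned}
$$
We fix $\varepsilon$ so small that $E'\leq-\frac14G+C_A$. Choosing $\ell=\varepsilon(1+G)^{-1/4}$ in \eqref{a2}, we also get $|E|\leq C_A(1+\sqrt G)$.

Let $\zeta$ be a cutoff function supported in $(t_0-2,t_0+2)$ and equal to $1$ on $[t_0-1,t_0+1]$. Then
$$
\frac14\int_I\zeta^2G\,dt\leq C_A+2\int_I\zeta|\zeta'||E|\,dt\leq C_A+C_A\int_I\zeta\sqrt G\,dt.
$$
Hence $\int_I\zeta^2G\,dt\leq C_A$, and \eqref{a1} gives the integral bound.

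Finally, let $P(t)=\int\phi(|\nabla u|^2+W_su^2)$. By \eqref{two} and \eqref{comm},
$$
|P'|\leq C\int\phi|u_t|\big(|D^2u|+|\nabla u|+Vu\big).
$$
Together with \eqref{a2}, this bounds $P$ and $P'$ in $L^1(t_0-1,t_0+1)$. So $P\leq C_A$ on this interval. Since $\int\phi F_su^2\leq C_A$, the proof is complete.
\end{proof}

We come to the main step. It says that a potential of unit size cannot be produced at a very large spatial scale by a solution which lives for a very long time.

\begin{lemma}\label{l6}
There exists $\Lambda_0=\Lambda_0(N,\beta)$ such that the following conditions are incompatible when $\Lambda\geq\Lambda_0$: $u\in\mathcal S((-\Lambda,\Lambda))$ solves \eqref{mainb}, $|b|\leq1/\Lambda$, $r^2\geq\Lambda$, and
$$
F_r(0,0)=1,\qquad F_r\leq4\quad\mbox{ in }\R^N\times(-\Lambda,\Lambda).
$$
\end{lemma}

\begin{proof}
Suppose that the conditions hold along a sequence with $\Lambda\to\infty$. We omit the index of the sequence. Fix $T\geq1$, to be chosen at the end, and let $J=[-T,T]$ and $\phi=\phi_r$. The symbol $o(1)$ refers to the limit $\Lambda\to\infty$ with $T$ fixed. It is important that constants denoted by $C$ do not depend on $T$.

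By \eqref{phi}, we have $\int\phi u^2(0)=1$ and $\int\phi u^2(t)\leq4$. Let $Q=u_t^2+|\nabla u|^2+V^2u^2+u^2$. Lemma \ref{l5} gives
\begin{equation}\label{b0}
\sup_{t\in J}\int\phi Vu^2\leq C,\qquad\int_J\int\phi\,Q\,dt\leq C_T .
\end{equation}
By \eqref{eqs}, $g_s^2\leq CQ$ for every $s$.

\medskip
\noindent{\it Step 1: the total amplification.} We claim that
\begin{equation}\label{b1}
\int\phi(x)u^2(x,0)\Big(\int_JV(x,t)\,dt\Big)dx\leq C_1T,\qquad C_1=C_1(N,\beta).
\end{equation}
Write $V=F_r+W_r$. The contribution of $F_r$ is at most $8T$. For $W_r$, set $f_t=\sqrt\phi\,u^2(\cdot,t)$ and $D(f,f')=\iint K(x-y)f(x)f'(y)\,dx\,dy$. Since $\phi(x)\leq e^{|x-y|/(2r)}\sqrt{\phi(x)\phi(y)}$, the first inequality in \eqref{sum} yields
$$
\int\phi\,u^2(0)W_r(t)\leq CD(f_0,f_t)\leq CD(f_0,f_0)^{1/2}D(f_t,f_t)^{1/2}.
$$
The second inequality holds because the Riesz kernel $K$ is positive definite. Since $2\sqrt{\phi(x)\phi(y)}\leq\phi(x)+\phi(y)$, we have $D(f_t,f_t)\leq\int\phi Vu^2(t)\leq C$. This proves \eqref{b1}.

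\medskip
\noindent{\it Step 2: choice of the radius and of the weight.} By \eqref{sum} and \eqref{b0},
$$
\sum_{i\in\mathbb Z}\int_J\int\phi\,u|u_t|\,(j_{2^i}\ast u^2)\,dt\leq C\int_J\int\phi\,u|u_t|V\,dt\leq C_T .
$$
The interval $[\sqrt r,r/2]$ contains at least $c\log r$ powers of $2$. Hence one of them, which we call $s$, satisfies
\begin{equation}\label{b2}
\int_J\int\phi\,u|u_t|\,(j_s\ast u^2)\,dt\leq\frac{C_T}{\log r}=o(1).
\end{equation}
Note that $s\to\infty$. We write $F,W,g$ for $F_s,W_s,g_s$, and set
$$
\Theta(x,t)=\int_0^tF(x,t')\,dt',\qquad\Theta^*(x)=\int_JF(x,t')\,dt'.
$$
For $t\in J$ we have $|\Theta|\leq\Theta^*$. By \eqref{F}, both $|\nabla\Theta|$ and $|\nabla\Theta^*|$ are at most $\Theta^*/s$. With $M=2C_1T$, define
$$
\eta=\phi\,\min\{1,(2-\Theta^*/M)_+\},\qquad\psi=\eta\,e^{-2\Theta}.
$$
Then $\eta$ vanishes where $\Theta^*\geq2M$, and so
\begin{equation}\label{b3}
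0\leq\psi\leq C_T\phi,\qquad|\nabla\psi|\leq C_T\phi/s,\qquad\psi_t=-2F\psi .
\end{equation}
Moreover, $\eta=\phi$ where $\Theta^*\leq M$. Since $F\leq V$, estimate \eqref{b1} and Chebyshev's inequality give
\begin{equation}\label{b4}
\int\eta\,u^2(0)\geq\frac12 .
\end{equation}

\medskip
\noindent{\it Step 3: the energy is almost decreasing.} We apply Lemma \ref{l4} with this $\psi$, and put $G(t)=\int\psi g^2$. In the second term of \eqref{en} we substitute $u_t=g+Fu+bu$. By \eqref{b3} and an integration by parts,
$$
\begin{aligned}
\int\psi_te&=-\int\psi F|\nabla u|^2+\frac12\int\psi FWu^2,\\
-\int\psi gFu&=\int\psi F|\nabla u|^2+\int u\nabla(\psi F)\cdot\nabla u-\int\psi FWu^2 .
\end{aligned}
$$
When we add these identities, the terms with $F|\nabla u|^2$ cancel and the terms with $FWu^2$ have a nonpositive sum. Therefore $E'\leq-G+\mathcal R$, where
$$
\mathcal R=\int u\nabla(\psi F)\cdot\nabla u-\int\psi bug-\int u_t\nabla\psi\cdot\nabla u-\frac12\int uu_t\,\mathcal C .
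$$
By \eqref{F} and \eqref{b3}, $|\nabla(\psi F)|\leq C_T\phi V/s$. Using also \eqref{comm}, we obtain
$$
|\mathcal R|\leq C_T\Big(\frac1s+\frac1\Lambda\Big)\int\phi\,Q+C_T\int\phi\,u|u_t|\,(j_s\ast u^2).
$$
In view of \eqref{b0} and \eqref{b2}, we have shown that
\begin{equation}\label{b5}
E'\leq-G+\mathcal R,\qquad\int_J|\mathcal R|\,dt=o(1).
\end{equation}

\medskip
\noindent{\it Step 4: the local averages of $u$.} Let $L=\sqrt T$ and $U=\chi_L\ast u$. For $|x-y|\leq L$ we have $V(y,t)\geq F(y,t)\geq e^{-L/s}F(x,t)$. Since $u\geq0$, equation \eqref{mainb} and \eqref{chi} imply
$$
U_t\geq\Big(e^{-L/s}F-\frac\mu T-\frac1\Lambda\Big)U .
$$
Integrate from $t\in J$ to $T$, at a point where $\Theta^*\leq2M$. As $\Theta(x,T)\geq0$, we get
$$
e^{-\Theta(x,t)}U(x,t)\leq\exp\Big(2\mu+\frac{2T}\Lambda+\frac{2ML}s\Big)e^{-\Theta(x,T)}U(x,T)\leq CU(x,T)
$$
for large $\Lambda$. For such $\Lambda$ we also have $L\leq r$, so $\int\phi U^2(t)\leq C\int\phi u^2(t)\leq C$. Hence
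\begin{equation}\label{b6}
\int(\psi+\phi)U^2(t)\leq C\quad\mbox{ for all }t\in J.
\end{equation}

\medskip
\noindent{\it Step 5: the dissipation is small.} The weight $\omega=\psi+s^{-1/2}\phi$ satisfies $|\nabla\omega|\leq C_Ts^{-1/2}\omega$ by \eqref{b3}. For large $\Lambda$, we may therefore apply \eqref{co2} with this weight and any $\ell\in(0,L]$. Since $\chi_\ell\leq(L/\ell)^N\chi_L$, estimate \eqref{b6} gives
$$
|E|\leq C\ell^2\Big(G+s^{-1/2}\int\phi\,Q\Big)+C\ell^{-2}(T/\ell^2)^N .
$$
Let $\zeta(t)=1-t^2/T^2$, and take $\ell^2=\delta T\zeta(t)$ with $\delta\in(0,1)$. Multiply \eqref{b5} by $\zeta^{N+2}$ and integrate over $J$. Using $|\zeta'|\leq2/T$ and \eqref{b0}, we find
$$
\int_J\zeta^{N+2}G\,dt\leq\frac CT\int_J\zeta^{N+1}|E|\,dt+o(1)\leq C\delta\int_J\zeta^{N+2}G\,dt+\frac{C\delta^{-N-1}}T+o(1).
$$
Choosing $\delta=\delta(N,\beta)$ small, we conclude that
\begin{equation}\label{b7}
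\int_0^{T/2}G\,dt\leq\frac{C_2}T+o(1),\qquad C_2=C_2(N,\beta).
\end{equation}

\medskip
\noindent{\it Step 6: conclusion.} For $0\leq t\leq T/2$, consider the measure $d\nu_t=\eta e^{-\Theta}u^2\,dx$ and its mass $m(t)$. Since $\Theta\geq0$ for these times, $d\nu_t\leq\phi u^2dx$. Thus $m\leq4$, while $m(0)\geq1/2$ by \eqref{b4}. By \eqref{eqs} and the Cauchy--Schwarz inequality,
$$
m'=\int F\,d\nu_t+2\int\eta e^{-\Theta}ug+2\int b\,d\nu_t\geq\int F\,d\nu_t-4\sqrt G-\frac8\Lambda .
$$
If $|y|\geq|x|$, then $\phi_r(x-y)\geq c\,\phi_r(y)$ by \eqref{ker}. Hence
$$
F(x,t)\geq F_r(x,t)\geq c\,\nu_t(\{y:|y|\geq|x|\}).
$$
By symmetry in $x$ and $y$, it follows that $\int F\,d\nu_t\geq c_0m^2$ with $c_0=c_0(N,\beta)>0$.

Set $\tau=64/c_0$, and now fix $T\geq\max\{1,2\tau\}$ so that $4\sqrt{C_2\tau/T}\leq1/8$. By \eqref{b7}, for large $\Lambda$,
$$
m(t)\geq\frac14+c_0\int_0^tm^2\,dt'\quad\mbox{ for }0\leq t\leq\tau.
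$$
Then $m\geq1/4$ on $[0,\tau]$, and so $m(\tau)\geq\frac14+\frac{c_0\tau}{16}>4$. This is a contradiction.
\end{proof}

\noindent{\it Proof of Theorem \ref{th1}.} Let $I'$ be a bounded open interval with $\overline{I'}\subset I$. For $t\in I'$ put
$$
d(t)={\rm dist}(t,\partial I'),\qquad h(t)=\frac1{d(t)}+\|b\|_\infty .
$$
Since $F_r\leq V$, condition (ii) shows that
$$
S=\sup\Big\{\frac{F_r(x,t)}{r^{-2}+h(t)}:\ x\in\R^N,\ t\in I',\ r>0\Big\}
$$
is finite. We claim that $S\leq4\Lambda_0$. If $S>0$, choose $x_0,t_0,r$ such that
$$
v:=F_r(x_0,t_0)\geq\frac S2\big(r^{-2}+h(t_0)\big).
$$
For $|t-t_0|\leq d(t_0)/2$ we have $h(t)\leq2h(t_0)$, and hence $F_r(x,t)\leq4v$ for all $x$. Translate $(x_0,t_0)$ to the origin and rescale with $\lambda=v^{-1/2}$. The new radius satisfies $r^2v\geq S/2$, the new coefficient $b$ is bounded by $2/S$, and the new time interval has half-length $vd(t_0)/2\geq S/4$. Thus the conditions in Lemma \ref{l6} hold with $\Lambda=S/4$, which proves the claim. We have obtained the scale invariant estimate
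\begin{equation}\label{morrey}
F_r(x,t)\leq C\big(r^{-2}+h(t)\big)\quad\mbox{ for all }x\in\R^N,\ t\in I',\ r>0 .
\end{equation}

Now fix $t_0\in I'$. By scaling we may assume that $h(t_0)=1/4$. Then $d(t_0)\geq4$ and $|b|\leq1$, and \eqref{morrey} gives $F_1\leq C$ for $|t-t_0|\leq2$. Lemma \ref{l5} with $r=1$ yields
$$
\|u(t)\|_{H^1(B_2(x_0))}\leq C\quad\mbox{ for all }x_0\in\R^N,\ |t-t_0|\leq1 .
$$
By \eqref{ker},
\begin{equation}\label{Vsplit}
V\leq(K{\bf1}_{B_1})\ast u^2+CF_1 .
\end{equation}
The inequalities of Sobolev and Young then bound $V(t)$ in $L^\sigma(B_1(x_0))$ for every $\sigma\in[1,\infty)$ with $1/\sigma>(\beta-2)/N$. Since $\beta<4$, we can take $\sigma>\max\{1,N/2\}$.

For such $\sigma$, solutions of $u_t-\Delta u=Pu$ with $P$ bounded in $L^\infty_tL^\sigma_x$ satisfy the local maximum estimate of Aronson and Serrin \cite{AS}:
$$
u(x_0,t_0)\leq C\|u\|_{L^2(B_1(x_0)\times(t_0-1,t_0))}.
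$$
Applying it with $P=V+b$, we get $u(\cdot,t_0)\leq C$. Then $V(\cdot,t_0)\leq C$ by \eqref{Vsplit}. In the original variables this reads $u^{2/a}+V\leq Ch(t_0)$ at time $t_0$. Letting $I'$ increase to $I$, we obtain \eqref{univ}. If $I=\R$ and $b=0$, the right-hand side of \eqref{univ} vanishes, so $u\equiv0$.\qed

\medskip
\noindent{\bf Proof of Corollary \ref{c1}.} All upper bounds follow from \eqref{univ}. For the lower bound, put $v(t)=\|V(t)\|_\infty$ and fix $t<T$. Since $u$ is bounded on compact time intervals, the comparison principle gives
$$
u(t')\leq\exp\Big(\int_t^{t'}v\Big)e^{(t'-t)\Delta}u(t)\quad\mbox{ for }t<t'<T.
$$
We square this inequality, use Jensen's inequality, and convolve with $K$. The result is $v(t')\leq v(t)/y(t')$, where $y(t')=\exp(-2\int_t^{t'}v)$. Then $y'=-2vy\geq-2v(t)$, so that $y(t')\geq1-2v(t)(t'-t)$. If $2v(t)(T-t)<1$, it follows that $v$ stays bounded up to $T$, contrary to the assumption.\qed

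\medskip
\noindent{\bf Proof of Corollary \ref{c2}.} The function $u$ solves \eqref{mainb} with a measurable $b$ such that $|b|\leq\varepsilon_0V$. With $I'$ and $d$ as above, let $S=\sup_{t\in I'}d(t)\|V(t)\|_\infty<\infty$. On the interval $|t-t_0|<d(t_0)/2$ we have $|b|\leq2\varepsilon_0S/d(t_0)$. Theorem \ref{th1} on this interval gives
$$
d(t_0)\big(u^{2/a}+V\big)(x,t_0)\leq C(4+2\varepsilon_0S).
$$
If $4C\varepsilon_0\leq1$, this implies first $S\leq8C$ and then the desired estimate.\qed

\section{Proof of Theorem \ref{th2}}

Nonexistence for $\beta<4$ is part of Theorem \ref{th1}. Assume now that $4\leq\beta<N$. We obtain a stationary solution as a limit of solutions of eigenvalue problems in balls.

\begin{lemma}\label{l7}
For every $R>1$ there exist $\lambda_R\geq0$ and a radially nonincreasing function $u_R\in C^1(\overline B_R)$, positive in $B_R$ and extended by zero outside $B_R$, such that
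\begin{equation}\label{ball}
-\Delta u_R=(K\ast u_R^2+\lambda_R)u_R\ \mbox{ in }B_R,\qquad u_R=0\ \mbox{ on }\partial B_R,\qquad u_R(0)=1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $X\subset C(\overline B_R)$ be the closed convex set of radially nonincreasing functions with values in $[0,1]$. For $v\in X$, extended by zero, the potential $P=K\ast v^2$ is continuous, bounded by $C_R$, and radially nonincreasing. Let $\lambda$ be the principal Dirichlet eigenvalue of $-\Delta-P$ in $B_R$, and let $w$ be the positive eigenfunction with maximum $1$.

The function $w$ is radial, and $y(\rho)=\rho^{N-1}w'(\rho)$ satisfies
$$
y'=-\rho^{N-1}(P+\lambda)w,\qquad y(0)=0,\qquad y(R)\leq0 .
$$
As $P$ is nonincreasing, $y'$ can change sign only from negative to positive. Hence $y\leq0$, that is, $w\in X$. By elliptic estimates and the simplicity of $\lambda$, the map $v\mapsto w$ is continuous and compact. Schauder's theorem gives a fixed point, which solves \eqref{ball} with some $\lambda_R\in\R$.

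Put $V_R=K\ast u_R^2$. Differentiating the scaling relation for $\int V_Ru_R^2$, we get
$$
\int V_Ru_R\,x\cdot\nabla u_R=-\frac{2N-\beta}4\int V_Ru_R^2 .
$$
Testing \eqref{ball} with $u_R$ and with $x\cdot\nabla u_R$, we therefore obtain the Pohozaev identity
$$
\lambda_R\int u_R^2=\frac{\beta-4}4\int V_Ru_R^2+\frac R2\int_{\partial B_R}|\nabla u_R|^2\,dS .
$$
Since $\beta\geq4$, this shows that $\lambda_R\geq0$.
\end{proof}

\noindent{\it Proof of Theorem \ref{th2}.} Let $0<\rho\leq R$, and test \eqref{ball} with $\chi_\rho$. By \eqref{chi} and the monotonicity of $V_R$,
$$
V_R(\rho e_1)+\lambda_R\leq\mu\rho^{-2}.
$$
In particular, $\lambda_R\to0$ as $R\to\infty$. For $|y|\geq\rho$ we have $K(y)\leq2^\beta K(y-\rho e_1)$, and so
\begin{equation}\label{tail}
\int_{|y|>\rho}K(y)u_R^2(y)\,dy\leq2^\beta\mu\rho^{-2}.
\end{equation}
Taking $\rho=1$ and using $u_R\leq1$, we get $V_R\leq V_R(0)\leq C$.

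By elliptic estimates, along a sequence $R\to\infty$ we have $u_R\to u$ in $C^1_{loc}(\R^N)$, where $0\leq u\leq1$ and $u(0)=1$. The uniform tail bound \eqref{tail} shows that $V_R\to K\ast u^2$ locally uniformly. Hence $K\ast u^2$ is bounded, and
$$
-\Delta u=(K\ast u^2)u\quad\mbox{ in }\R^N.
$$
Since $K\ast u^2$ is locally Lipschitz, $u\in C^2(\R^N)$, and $u>0$ by the maximum principle. Thus $u$ is a bounded positive stationary solution of \eqref{main} in $\mathcal S(\R)$.\qed

\end{document}
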